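\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prb}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\intr}{\operatorname{int}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Unit distance preserving maps of typical normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov's problem on maps which preserve one distance is solved for typical norms (in the sense
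of Baire category) in every dimension $d\ge2$. It is shown that a typical $d$-dimensional normed
space admits a unit distance preserving self-map other than an isometry if and only if it contains
$2d$ equidistant points. It is also proved that the unit distance graph of a typical $d$-dimensional
normed space with $m$ equidistant points has chromatic number at least $d+m/2$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is the space $\R^d$, $d\ge2$, equipped with a norm. A map $f\colon X\to X$
\emph{preserves unit distance} if $\|x-y\|=1$ implies $\|f(x)-f(y)\|=1$. It need not be continuous,
injective or surjective. The space $X$ has the \emph{Beckman--Quarles property} (BQ) if every such
map is an isometry. The largest number of points of $X$ at mutual distance $1$ is denoted by $e(X)$.
The least number of colours with which $X$ can be coloured so that points at distance $1$ receive
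different colours is denoted by $\chi(X)$. The set $\NN_d$ of all norms on $\R^d$, with the topology
of uniform convergence on compact sets, is a Baire space. A statement holds for a \emph{typical}
norm if it holds outside a meagre subset of $\NN_d$.

Beckman and Quarles \cite{bq} proved that Euclidean spaces have BQ. The space $\ell_\infty^d$ does
not, since one may take integer parts of the coordinates. The task of determining the normed spaces
with BQ is known as Aleksandrov's problem \cite{ale}. It is linked with colourings: if
$\chi(X)=e(X)$, then sending the colour classes to equidistant points gives a unit distance
preserving map with finite range. This leads to the following questions.
\begin{enumerate}[(Q1)]
\item Which finite-dimensional normed spaces have BQ?
\item Is the equality $\chi(X)=e(X)$ the only reason for which BQ can fail?
\item How small can $\chi(X)$ be?
\end{enumerate}
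Geh\'er \cite{geh} showed that strictly convex planes have BQ. Qi, Liu and Li \cite{qll} answered
(Q1) for all planes, and proved BQ for strictly convex three-dimensional spaces with $e(X)\le4$.
Alon, Buci\'c and Davies \cite{abd}, improving the bound $2^d$ of \cite{abs}, proved that
$\chi(X)\le2d$ for a typical norm, and that $\chi(X)\ge2d$ on some nonempty open set of norms. As is
noted in \cite[Section~5]{qll}, for $d\ge4$ there is a nonempty open set of norms with $e(X)\ge2d$,
and so a typical member of this set fails BQ. These results leave (Q1) open for typical norms with
$e(X)<2d$ when $d\ge4$, and with $e(X)=5$ when $d=3$. We answer (Q1) and (Q2) for typical norms in
all dimensions, and give a lower bound in (Q3).

\begin{Thm}\label{thm:bq}
For a typical norm on $X=\R^d$, $d\ge2$, the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $X$ does not have the Beckman--Quarles property,
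\item $e(X)=2d$,
\item $\chi(X)=e(X)$,
\item there is a unit distance preserving retraction of $X$ onto a set of $2d$ points at mutual
distance $1$.
\end{enumerate}
Moreover, there is a closed nowhere dense set $\ZZ\subset\NN_d$ such that every smooth strictly
convex norm outside $\ZZ$ with $e(X)<2d$ has the Beckman--Quarles property.
\end{Thm}

\begin{Thm}\label{thm:chi}
For a typical norm on $X=\R^d$, $d\ge2$, one has $\chi(X)\ge d+\lceil e(X)/2\rceil$.
\end{Thm}

Both theorems are deduced from a result on individual norms. Its statement requires a notion of
general position. For $\nu\in X^*$ define functionals on $X^m$ by
\[
\nu^{[i]}(v)=\nu(v_i),\qquad \nu^{[ij]}(v)=\nu(v_i-v_j).
\]

\begin{Def}\label{def:free}
Let $2\le m<2d$ and $q=d-\lfloor m/2\rfloor$. A system $(\varphi_{ij})_{1\le i<j\le m}$ of elements
of $X^*$ is \emph{free} if:
\begin{enumerate}[(F1)]
\item for every nonzero $\nu_1\in X^*$ there are $\nu_2,\dots,\nu_m\in X^*$ such that the family of
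all $\varphi_{ij}^{[ij]}$ and all $\nu_i^{[i]}$ is linearly independent,
\item there are $\nu_{il}\in X^*$ ($i\le m$, $l\le q$) such that the family of all
$\varphi_{ij}^{[ij]}$ and all $\nu_{il}^{[i]}$ is linearly independent.
\end{enumerate}
An \emph{$m$-clique} is a tuple $(k_1,\dots,k_m)$ of points at mutual distance $1$. A clique in a
smooth space is \emph{free} if the derivatives of the norm at the vectors $k_i-k_j$ form a free
system.
\end{Def}

\begin{Thm}\label{thm:main}
Let $X$ be smooth and strictly convex, and let it contain a free $m$-clique, where $2\le m<2d$.
Then:
\begin{enumerate}[\upshape(a)]
\item $X$ has the Beckman--Quarles property or $e(X)\ge m+1$,
\item $\chi(X)\ge d+\lceil m/2\rceil$.
\end{enumerate}
\end{Thm}

In point (a), a map which violates BQ is used to produce a new equidistant point. The main step is
Proposition~\ref{pro:visible}: for a suitable retraction of $X$ onto a bounded set, the closure of
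each fibre meets every sphere of radius $1$. This allows us to move a free clique so that all its
vertices have neighbours with nearly the same image.

It is known that $e(X)\ge d+1$ for all norms close enough to the Euclidean one \cite{bra,dek}, that
$e(X)\ge5$ when $d=4$ \cite{mak}, and that always $e(X)\ge\exp(c\sqrt{\log d})$ with an absolute
constant $c>0$ \cite{sv}. So Theorem~\ref{thm:chi} and the upper bound of \cite{abd} give

\begin{Cor}
A typical norm on $\R^d$ satisfies $d+\frac12\exp(c\sqrt{\log d})\le\chi(X)\le2d$. A typical norm in
a suitable neighbourhood of the Euclidean norm satisfies $\chi(X)>3d/2$. A typical norm on $\R^4$
has chromatic number $7$ or $8$.
\end{Cor}

Section~2 contains the proofs of Theorems~\ref{thm:main}(a) and~\ref{thm:bq}. Section~3 deals with
colourings. Besides classical facts, we use the following three results.
\begin{enumerate}[(T1)]
\item (Klee \cite{kle}) A typical norm is smooth and strictly convex.
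\item (Qi, Liu and Li \cite[Theorem~3.6]{qll}) If $X$ is strictly convex and does not have BQ, then
some unit distance preserving map $X\to X$ has bounded range.
\item (Alon, Buci\'c and Davies \cite[Theorem~1]{abd}) A typical norm on $\R^d$ satisfies
$\chi(X)\le2d$.
\end{enumerate}

\begin{Rem}
We do not answer (Q1) for every norm. Theorem~\ref{thm:main}(a) does not decide the case in which no
clique of the largest size is free, even for $d=3$. Nor does Theorem~\ref{thm:chi} determine
$\chi(X)$ when $e(X)<2d-1$.
\end{Rem}

\subsection*{Notation and terminology}
The unit sphere of $X$ is $S$. Thus $A+S$ is the set of points at distance $1$ from some point of
$A$. If $X$ is smooth, its norm is of class $C^1$ off the origin, and $J(u)\in X^*$ denotes the
derivative of the norm at $u$. If $X$ is also strictly convex, $J$ is a homeomorphism of $S$ onto
the unit sphere of $X^*$. In particular,
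\begin{itemize}
\item[($\star$)] the image under $J$ of a nonempty relatively open subset of $S$ spans $X^*$.
\end{itemize}
The coordinate functionals of $\R^d$ are $\xi_1,\dots,\xi_d$. The closure, the interior and the
boundary of a set $A$ are $\overline A$, $\intr A$ and $\partial A$.

\section{Characterization of typical norms\\ with the Beckman--Quarles property}

We prepare the proof of Theorem~\ref{thm:bq} in five steps. The first two show that free cliques are
available for typical norms.

\begin{Lem}\label{lem:free}
For $2\le m<2d$ the free systems form an open dense subset of $(X^*)^{\binom m2}$. A free system
remains free when its members are multiplied by nonzero scalars.
\end{Lem}
\begin{proof}
The second claim is clear. Let $W(\varphi;\nu_1,\dots,\nu_m)$ be the exterior product of the
functionals listed in (F1). It is linear in each $\nu_i$. Condition (F1) says that the linear map
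which sends $\nu_1$ to the multilinear map $W(\varphi;\nu_1,\cdot,\dots,\cdot)$ is injective. The
matrix of this linear map depends polynomially on $\varphi$, so (F1) fails on an algebraic set. The
same is true of (F2), which says that a similar multilinear map is nonzero. It is therefore enough
to find one system with (F1) and one with (F2).

For (F1) we may assume that $m=2d-1$, because a smaller example is obtained by deleting indices
other than the first. Name the indices $o,a_1,b_1,\dots,a_{d-1},b_{d-1}$, with $a_1$ the first one.
For $t<d$ let $T_t$ be the spanning tree with the edges
\[
oa_t,\ ob_t;\qquad a_ta_s,\ b_tb_s\quad(s<t);\qquad a_tb_s,\ b_ta_s\quad(s>t).
\]
These trees and the edges $a_tb_t$ partition the complete graph. Assign $\xi_t$ to the edges of
$T_t$, and $\xi_d$ to the edges $a_tb_t$.

Let $\nu_1\ne0$ be given at $a_1$. If $\nu_1$ is not a multiple of $\xi_d$, put $\xi_d$ at $o$ and
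at all $b_t$, and put at $a_2,\dots,a_{d-1}$ functionals which complete $\nu_1,\xi_d$ to a basis of
$X^*$. Otherwise put $\xi_1$ at $b_1$, put $\xi_t$ at $a_t$ for $t\ge2$, and put $\xi_d$ at $o$ and
at $b_t$ for $t\ge2$. Suppose that all the resulting functionals vanish at $v\in X^m$. In both cases
$\xi_d(v_i)=0$ for all $i$. The trees show that the other coordinates of $v_i$ do not depend on $i$.
Hence all $v_i$ are equal and are annihilated by a basis of $X^*$, so $v=0$. Since there are
$\binom m2+m=dm$ functionals, they are independent.

For (F2), add to the complete graph on $\{1,\dots,m\}$ a vertex $0$ joined to each other vertex by
$q$ parallel edges. Any $h\ge1$ nonzero vertices span $\binom h2\le d(h-1)$ edges, and together with
$0$ they span $h\bigl(\frac{h-1}2+q\bigr)\le dh$ edges. By Nash-Williams' theorem \cite{nw}, the
edges can be partitioned into $d$ forests. Assign $\xi_t$ to the edges of the $t$-th forest. With
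the convention $v_0=0$, the functionals $\xi_t(v_i-v_j)$ which correspond to the edges of a forest
are independent, and different forests involve different coordinates. This gives (F2).
\end{proof}

In the next proof, cliques are carried to nearby norms by Brouwer's theorem, as in
\cite{bra,dek} and in the stability lemma of \cite{abd}. The perturbation of a metric by taking its
maximum with the increments of a function is used in \cite{nie}, in a category argument for isometry
groups.

\begin{Pro}\label{pro:generic}
There is a closed nowhere dense set $\ZZ\subset\NN_d$ such that every smooth strictly convex norm
outside $\ZZ$ which has an $m$-clique, $2\le m<2d$, has a free $m$-clique.
\end{Pro}
\begin{proof}
Let $\UU_m$ be the largest open subset of $\NN_d$ in which every smooth norm has a free $m$-clique.
We show that each smooth strictly convex norm $N$ with an $m$-clique $k$ belongs to
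$\overline{\UU_m}$. Then $\ZZ=\bigcup_m\partial\UU_m$ is as required.

Let $E$ be the set of pairs $\alpha=(i,j)$ with $i<j$, and put $u_\alpha=k_i-k_j$. The vectors
$\pm u_\alpha$ are distinct. Indeed, if $k_i-k_j=k_s-k_t$ with $i\ne j$, then
$(k_i-k_t)+(k_s-k_j)=2(k_i-k_j)$, and strict convexity gives $t=j$ and $s=i$. Consequently
$|J(u_\alpha)(u_\beta)|<1$ for $\alpha\ne\beta$. By Lemma~\ref{lem:free}, arbitrarily close to
$(J(u_\alpha))$ there is a free system $(\psi_\alpha)$ with $\psi_\alpha(u_\alpha)=1$ and
$|\psi_\alpha(u_\beta)|<1$ for $\alpha\ne\beta$. For such systems and small $\varepsilon>0$, the
norms
\[
N'=\max\Bigl((1-\varepsilon)N,\ \max_{\alpha\in E}|\psi_\alpha|\Bigr)
\]
come arbitrarily close to $N$. So it suffices to prove that $N'\in\UU_m$.

There is $\rho>0$ such that $N'=\psi_\alpha$ on the $N$-ball of radius $2\rho$ about $u_\alpha$, for
each $\alpha$. The linear map $(\psi_\alpha^{[\alpha]})_{\alpha}\colon X^m\to\R^E$ is onto. Let $R$
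be a linear right inverse of it, and put $x(t)=k+Rt$. Choose $\delta>0$ so that $x_i(t)-x_j(t)$ is
within $\rho$ of $u_{(i,j)}$ for all $t\in[-\delta,\delta]^E$. For these $t$ we have
$N'(x_i(t)-x_j(t))=1+t_{(i,j)}$. Hence for every norm $N''$ close enough to $N'$, the map
\[
t\mapsto\bigl(1+t_{(i,j)}-N''(x_i(t)-x_j(t))\bigr)_{(i,j)\in E}
\]
sends $[-\delta,\delta]^E$ into itself. If $t$ is a fixed point, $x(t)$ is an $m$-clique for $N''$.

Suppose that $N''$ is smooth. The convex function $N''-\psi_\alpha$ is uniformly small on the ball
of radius $2\rho$ about $u_\alpha$, so its derivative is uniformly small on the ball of radius
$\rho$. As free systems form an open set, $x(t)$ is free once $N''$ is close enough to $N'$.
\end{proof}

The following lemma joins the vertices of a clique to prescribed sets. Joining a graph by separate
edges to points of one colour goes back to Tutte's construction of graphs with large chromatic
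number \cite{des}.

\begin{Lem}\label{lem:attach}
Let $X$ be smooth and strictly convex, and let $k$ be an $m$-clique. For $l=1,\dots,p$ let
$i(l)\le m$, $A_l\subset X$ and $B_l\subset\overline{A_l}\cap(k_{i(l)}+S)$. Suppose that there are
$\nu_l$ in the linear span of $J(k_{i(l)}-B_l)$ such that the family of all $J(k_i-k_j)^{[ij]}$,
$i<j$, and all $\nu_l^{[i(l)]}$ is linearly independent. Then arbitrarily close to $k$ there is an
$m$-clique $x$ with $x_{i(l)}\in A_l+S$ for every $l$.
\end{Lem}
\begin{proof}
The exterior product of the family is linear in each $\nu_l$. So we may assume that
$\nu_l=J(k_{i(l)}-b_l)$ with $b_l\in B_l$. The map
\[
(x,a)\mapsto\bigl((\|x_i-x_j\|)_{i<j},\ (\|x_{i(l)}-a_l\|)_{l\le p}\bigr)
\]
is of class $C^1$ near $(k,b)$, and takes the value $(1,\dots,1)$ at this point. Its derivative with
respect to $x$ at $(k,b)$ is onto. By the implicit function theorem, for every $a$ close enough to
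$b$ the same value is taken at some $(x,a)$ with $x$ close to $k$. It remains to choose
$a_l\in A_l$.
\end{proof}

We turn to unit distance preserving maps. The next lemma is an analogue of the existence of the core
of a finite graph \cite{hn}. Idempotents in compact semigroups of unit distance preserving maps are
also used in \cite{qll}.

\begin{Lem}\label{lem:core}
Suppose that some unit distance preserving map $X\to X$ has bounded range. Then there is a unit
distance preserving retraction $r$ of $X$ onto a bounded set $C$ with the following property. For
every unit distance preserving $h\colon X\to X$, the map $r\circ h|_C$ is a bijection of $C$ whose
inverse preserves unit distance.
\end{Lem}
\begin{proof}
Let $D$ be a compact set which contains the given range, and let $\EE$ consist of all unit distance
preserving maps $X\to D$. This is a nonempty closed subset of the compact space $D^X$. It is a
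semigroup under composition, and each map $f\mapsto f\circ g$ is continuous. Let $L$ be a minimal
nonempty closed left ideal of $\EE$. Then $\EE\circ g=L$ for all $g\in L$. By the Ellis--Numakura
lemma \cite{ell}, the compact semigroup $L$ contains an idempotent $r$. Put $C=r(X)$, so that $r$ is
the identity on $C$.

The maps $r\circ h|_C$, where $h\colon X\to X$ preserves unit distance, form a monoid of unit
distance preserving self-maps of $C$. For any such $h$ we have $r\circ h\in\EE$, and hence
$r\circ h\circ r\in L$. Therefore $f\circ r\circ h\circ r=r$ for some $f\in\EE$, and $r\circ f|_C$ is
a left inverse of $r\circ h|_C$. A monoid in which every element has a left inverse is a group.
\end{proof}

\begin{Pro}\label{pro:visible}
Let $X$ be strictly convex, let $r$ and $C$ be as in Lemma~\textup{\ref{lem:core}}, and let
$A=r^{-1}(P)$, where $\varnothing\ne P\subset C$. Then $\overline A+S=X$.
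\end{Pro}
\begin{proof}
Put $F=\overline A$, $T=F+S$ and $K=\overline C$. The set $T$ is closed and nonempty, and $K$ is
compact. We argue in three steps.

\smallskip
\textbf{S1.} \emph{For all $z\in T$ and $c\in K$ there is $u\in S$ such that $c+u\in K$ and
$z+u\in F$.}

By compactness of $S$, we may assume that $z\in A+S$ and $c\in C$. Take $a\in A$ with $\|z-a\|=1$.
Lemma~\ref{lem:core}, applied to a translation, shows that $\sigma(x)=r(z+x-c)$ is a bijection of
$C$ whose inverse preserves unit distance. The points $\sigma(c)=r(z)$ and $r(a)$ are at distance
$1$. So $u=\sigma^{-1}(r(a))-c$ is a unit vector. We have $c+u\in C$ and $r(z+u)=r(a)\in P$.

\smallskip
\textbf{S2.} \emph{The set $U$ of all $u\in S$ such that $K\subset(K+u)\cup(K-u)$ is finite.}

Otherwise there are distinct $u_n\in U$ which converge to some $u\in S$. Almost all of them lie
outside $\R u$. After passing to a subsequence, there is thus $\psi\in X^*$ with $\psi(u)=0$ and
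$\psi(u_n)>0$ for all $n$. Since $\psi(u_n)\to0$, for any $p$ we can pick $v_1,\dots,v_p$ among the
$u_n$ so that
\[
\|v_j-u\|\le\tfrac12\quad\text{and}\quad\psi(v_j)>\psi(v_1)+\dots+\psi(v_{j-1})\qquad(j\le p).
\]
Let $c$ minimize $\psi$ on $K$. The point $c+v_1+\dots+v_{j-1}-v_j$ is not in $K$, because the value
of $\psi$ at it is too small. By induction and the definition of $U$, we get
$c+v_1+\dots+v_j\in K$ for all $j\le p$. So $K$ has diameter at least $p/2$, which is false for
large $p$.

\smallskip
\textbf{S3.} $T=X$.

Suppose that an open ball $Q$ is disjoint from $T$. No point of $F$ is at distance $1$ from a point
of $Q$. Hence the set $F_0=\{b\in F\colon\|y-b\|<1\}$ is the same for all $y\in Q$.

Fix $y\in Q$, and let $z=y+\rho u$, with $\rho>0$ and $u\in S$, be a point of $T$ nearest to $y$.
For $b\in F$ the sphere $b+S$ is contained in $T$, and therefore
\begin{equation}\label{eq:gap}
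\bigl|\,\|y-b\|-1\,\bigr|\ge\rho\qquad(b\in F).
\end{equation}
If $b\in F$ and $\|z-b\|=1$, the triangle inequality forces equality in \eqref{eq:gap}. By strict
convexity, either $\|y-b\|=1+\rho$ and $b=z+u$, or $\|y-b\|=1-\rho$ and $b=z-u$. Now S1, applied to
$z$ and to all $c\in K$, shows that $u\in U$. It also shows that the second alternative does occur,
since otherwise $K+u\subset K$. Put $a=z-u$ and $t=1-\rho\ge0$. Together with \eqref{eq:gap}, this
gives
\begin{equation}\label{eq:far}
y=a+tu,\qquad a\in F_0,\qquad u\in U,\qquad \|y-b\|\le t\quad(b\in F_0).
\end{equation}

Let $y'=a'+t'u$ be the representation \eqref{eq:far} of another point of $Q$, with the same $u$.
Then
\[
(y-a')+(y'-a)=(t+t')u,\qquad\|y-a'\|\le t,\qquad\|y'-a\|\le t'.
\]
Strict convexity yields $y-a'=tu$. Thus $a'=a$ and $y-y'\in\R u$. By S2, the ball $Q$ is covered by
finitely many lines. This is impossible, as $d\ge2$.
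\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(a)}]
Let $k$ be a free $m$-clique, and suppose that $X$ does not have BQ. By (T2), there are $r$ and $C$
as in Lemma~\ref{lem:core}. Fix $\varepsilon>0$ and partition $C$ into finitely many sets of
diameter less than $\varepsilon$. For one of them, say $P$, the closure $F$ of $A=r^{-1}(P)$ has
nonempty interior. Translating $k$, we may assume that $k_1\in\intr F$.

By Proposition~\ref{pro:visible}, there is $b\in F$ with $\|k_1-b\|=1$. Put $B_1=\{b\}$. For
$i\ge2$ put $B_i=(k_i+S)\cap\intr F$. This set is relatively open in $k_i+S$ and contains $k_1$. So
$J(k_i-B_i)$ spans $X^*$, by ($\star$). Condition (F1) with $\nu_1=J(k_1-b)$ now allows us to apply
Lemma~\ref{lem:attach}. We obtain an $m$-clique $x$ and points $a_1,\dots,a_m\in A$ with
$\|x_i-a_i\|=1$.

The points $r(x_1),\dots,r(x_m)$ form a clique in $C$. Each $r(x_i)$ is at distance $1$ from
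$r(a_i)\in P$, so its distance from $r(a_1)$ differs from $1$ by less than $\varepsilon$. Letting
$\varepsilon\to0$ and using the compactness of $\overline C$, we get an $(m+1)$-clique.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:bq}}]
Take $\ZZ$ from Proposition~\ref{pro:generic}. A smooth strictly convex norm outside $\ZZ$ with
$m=e(X)<2d$ has a free $m$-clique. Hence it has BQ, by Theorem~\ref{thm:main}(a). This is the last
assertion of the theorem.

By (T1) and (T3), a typical norm is smooth and strictly convex, lies outside $\ZZ$, and satisfies
$e(X)\le\chi(X)\le2d$. For such a norm, (i) implies (ii) by the previous paragraph, and (ii) clearly
implies (iii). If (iii) holds, take a colouring with $e(X)$ colours and an $e(X)$-clique. Sending
each point to the vertex of the clique which has the same colour, we obtain a unit distance
preserving retraction onto the clique. This gives (i), and since (i) implies (ii), it gives (iv) as
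well. Finally, (iv) implies (i).
\end{proof}

\section{Chromatic numbers of typical normed spaces}

Proposition~\ref{pro:visible} has no counterpart for arbitrary colourings, whose classes may be
unions of widely spaced tiles. In this section we first show that colourings of that kind need $2d$
colours, and then treat the remaining ones with Lemma~\ref{lem:attach}. We start with a form of
Lebesgue's covering theorem. Estimates of this type are known from the study of widths of balls
(compare \cite{gou}), and the proof is included for completeness.

\begin{Lem}\label{lem:width}
Let $B$ be the closed ball of radius $t>n/(n+1)$ about the origin of an $n$-dimensional normed
space, $n\ge1$. If $B$ is the union of finitely many closed sets whose components have diameter at
most $1$, then some point belongs to $n+1$ of these sets.
\end{Lem}
\begin{proof}
Suppose not, and fix $\Delta$ with $1<\Delta<t(n+1)/n$. A component of a compact space is the
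intersection of its clopen neighbourhoods. So each of the given sets splits into finitely many
disjoint compact pieces of diameter less than $\Delta$. Enlarge all pieces to relatively open sets
$P_j\subset B$ of diameter less than $\Delta$ with the same nerve. This nerve has dimension less
than $n$.

For each simplex $\sigma$ of the nerve choose $p_\sigma\in\bigcap_{j\in\sigma}P_j$, on $\partial B$
whenever this is possible. Map $B$ into the nerve by a partition of unity subordinate to $(P_j)$.
Then apply the map which sends the barycentre of each $\sigma$ to $p_\sigma$ and is affine on the
simplices of the barycentric subdivision. Call the composition $g$. Its range is contained in
finitely many simplices of dimension less than $n$.

Let $y\in\partial B$. Then $g(y)$ is a convex combination of points
$p_{\sigma_0},\dots,p_{\sigma_l}$, where $l<n$ and
$\sigma_0\subset\dots\subset\sigma_l\subset\{j\colon y\in P_j\}$. These points and $y$ all lie in
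$P_j\cap\partial B$ for $j\in\sigma_0$. Thus the segment $[y,g(y)]$ is contained in the convex hull
of at most $n+1$ points $z_i$ of norm $t$ with mutual distances less than $\Delta$. This hull misses
$0$. Indeed, if $\sum\lambda_iz_i=0$ is a convex combination and $\lambda_0$ is its largest
coefficient, then
\[
t=\Bigl\|\sum\lambda_i(z_0-z_i)\Bigr\|\le(1-\lambda_0)\Delta\le\frac{n}{n+1}\Delta<t.
\]
So $g|_{\partial B}$ is homotopic to the identity in the complement of a neighbourhood of $0$. Hence
$g(B)$ contains this neighbourhood, a contradiction.
\end{proof}

\begin{Pro}\label{pro:open}
Let $X$ be any normed space of dimension $d\ge2$. Let $U_1,\dots,U_n$ be open subsets of $X$, none of
which contains two points at distance $1$. If their union is dense, then $n\ge2d$.
\end{Pro}
\begin{proof}
The sets $D_c=\overline{U_c}$ cover $X$. Since $U_c$ is open,
\begin{equation}\label{eq:open}
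U_c\cap(D_c+S)=\varnothing.
\end{equation}
It follows that connected subsets of $D_c$ have diameter at most $1$. Otherwise such a subset would
contain points at distance both less and greater than $1$ from a suitable point of $U_c$.

We claim that some $d$ of the sets $D_c$ have a nondegenerate continuum in common. Let $B$ be the
closed unit ball, and let $Z$ consist of the points of $B$ which belong to at least $d$ of the sets
$D_c$. If the claim fails, $Z$ is a finite union of totally disconnected compact sets, so it has
dimension at most $0$ (see \cite{eng}). Then $Z$ is covered by finitely many open sets of diameter
less than $1$ with disjoint closures. Let $V$ be their union. The sets $\overline V\cap B$ and
$(D_c\cap B)\setminus V$ cover $B$, and no point belongs to more than $d$ of them. This contradicts
Lemma~\ref{lem:width}.

So we may assume that $D_1\cap\dots\cap D_d$ contains a nondegenerate continuum $\gamma$. Choose
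$x_0,x_1\in\gamma$ so that $w=x_1-x_0$ satisfies $0<\|w\|<1/d$. Each point of the open set
\[
O=\{y\in X\colon\|y-x_1\|<1<\|y-x_0\|\}
\]
belongs to $\gamma+S$. By \eqref{eq:open}, $O$ is disjoint from $U_1,\dots,U_d$, and hence from
$D_1,\dots,D_d$.

Let $B'$ be the closed ball of radius $1-1/(2d)$ about the origin of the quotient space $X/\R w$.
Each $z\in B'$, regarded as a line in $X$, meets $\intr B$ in an open segment of length at least
$1/d$. Let $s(z)$ be the end of this segment in the direction of $w$. It depends continuously on
$z$, and $\|s(z)-w/2\|<1<\|s(z)+w/2\|$. So $y(z)=x_0+s(z)+w/2$ defines a continuous map $B'\to O$,
and $\|z-z'\|\le\|y(z)-y(z')\|$. The closed sets $y^{-1}(D_c)$ with $c>d$ therefore cover $B'$, and
their components have diameter at most $1$. Lemma~\ref{lem:width}, in dimension $d-1$, gives
$n-d\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(b)}]
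Let $k$ be a free $m$-clique and $q=d-\lfloor m/2\rfloor$. Note that
$m+q=d+\lceil m/2\rceil\le2d$. Suppose that $X$ is partitioned into $n=m+q-1$ colour classes $A_c$
(possibly empty), none of which contains two points at distance $1$. Put
\[
F_c=\overline{A_c},\qquad V_c=\intr F_c+S,\qquad U_c=\intr F_c\setminus\overline{V_c}.
\]
The sets $V_c$ and $U_c$ are open, and no $U_c$ contains two points at distance $1$. By
Proposition~\ref{pro:open}, the set $U=\bigcup_cU_c$ is not dense. The boundaries of all $F_c$ and
$V_c$ are nowhere dense. So we may translate $k$ in such a way that $k_1\notin U$ and no $k_i$ lies
on any of these boundaries.

Let $I=\{i\colon k_i\notin U\}$; this set is nonempty. For $j\notin I$ choose a colour $c_j$ with
$k_j\in U_{c_j}$. If $i\ne j$, then $k_i\notin\intr F_{c_j}$, and hence $k_i\notin F_{c_j}$. Thus the
colours $c_j$ are distinct, and none of them occurs near $k_i$ for $i\in I$. There remain
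$n-(m-|I|)=q+|I|-1$ colours. Let $Q$ be a set of $q$ of them.

Consider all pairs $(i,c)\in I\times Q$ with $k_i\in F_c$. For such a pair,
$k_i\in\intr F_c\setminus U_c\subset\overline{V_c}$, and so $k_i\in V_c$. This means that the
relatively open subset $(k_i+S)\cap\intr F_c$ of $k_i+S$ is nonempty. Each $i$ occurs in at most $q$
pairs. By ($\star$), (F2) and Lemma~\ref{lem:attach}, arbitrarily close to $k$ there is an
$m$-clique $x$ with $x_i\in A_c+S$ for all these pairs. For them, $x_i$ does not have the colour $c$.
If $x$ is close enough to $k$, then $x_i$ also has no colour $c$ with $k_i\notin F_c$.

Hence the points $x_i$ with $i\in I$ avoid all colours $c_j$ and all colours from $Q$. Only $|I|-1$
colours are left for $|I|$ points at mutual distance $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:chi}}]
If $e(X)\ge2d$, the bound follows from $\chi(X)\ge e(X)$. If $e(X)<2d$, apply (T1),
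Proposition~\ref{pro:generic} and Theorem~\ref{thm:main}(b) with $m=e(X)$.
\end{proof}

Theorems~\ref{thm:bq} and~\ref{thm:chi} suggest the following

\begin{Prb}
Does every strictly convex $d$-dimensional space with $e(X)<2d$ have the Beckman--Quarles property?
Is $\chi(X)=2d$ for a typical norm on $\R^d$?
\end{Prb}

\end{document}
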